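# Spectral Criteria for Bell Locality Under Global Unitary Action

Claude

*Autonomous unpublished manuscript*

## Abstract

A nonlocal resource can be prepared by applying a global unitary to two initially uncorrelated systems, but for some initial states no unitary succeeds. The spectrum decides this for the Bell-CHSH inequality on two qubits. In high dimension, the known spectral guarantees against *all* Bell inequalities go little beyond absolute separability. We show that they can be enlarged by a power of the dimension. Let a bipartite state be proportional to $I+X$. For every $p<8$, a dimension-independent bound on the Schatten norm $\|X\|_p$ ensures that the state remains Bell local, for all POVMs, after every global unitary. The corresponding Gurvits–Barnum statement for separability stops at $p=2$. For two $d$-level systems, the admissible ratio of extreme eigenvalues thus grows from $1+2/(d-1)$ to $1+c\,d^{-1/4}(\ln d)^{-1/2}$. For steering we determine the critical Schatten exponent exactly: it is $6$. It follows that there are steerable states from which no global unitary produces a Bell violation.

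## I. Introduction

Entanglement, steering and Bell nonlocality are three successively stronger forms of quantum correlation, and device-independent protocols need the last of them [1–4]. All three depend on how the Hilbert space is divided into subsystems, so all three can be created by a global unitary. The only thing such a unitary cannot change is the spectrum. One is therefore led to ask which spectra are useless for each resource.

For entanglement this is the problem of absolute separability. Gurvits and Barnum [5] proved that a bipartite operator $I+X$ is separable whenever $\|X\|_2\le1$. No Schatten norm with $p>2$ admits such a dimension-independent radius. In terms of the extreme eigenvalues, the optimal condition is $\lambda_{\max}/\lambda_{\min}\le(d+1)/(d-1)$, where $d$ is the smaller local dimension [6]. Recently, Johnston and Lovitz [7] showed that a ratio $1+c\,d^{-1/2}$ guarantees absolute undistillability.

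For nonlocality, Roy, Bhattacharya, Mukherjee and Ganguly [8] introduced the states that satisfy a given Bell inequality after every global unitary. They proved that these form a convex compact set, built witnesses for its complement, and asked for a characterization in higher dimensions. The two-qubit CHSH case has an exact spectral solution [9, 10], and the least purity needed for a given value of a fixed Bell operator is known [11]. To our knowledge, the only high-dimensional spectral guarantees that cover all Bell inequalities come from absolute separability and from models for arbitrary states mixed with white noise [12, 13]. These models work up to visibility of order $\ln d/d^2$, a logarithmic factor beyond the separable ball.

In this paper we obtain a polynomial improvement. The table gives the supremum of the $p$ for which a dimension-independent Schatten $p$-ball around $I$ has each property. It also gives a sufficient eigenvalue ratio on $\mathbb C^d\otimes\mathbb C^d$.

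| Property after every global unitary | Critical $p$ | Sufficient $\lambda_{\max}/\lambda_{\min}-1$ |
|---|---|---|
| Separable [5, 6] | $2$ | $2/(d-1)$ |
| Unsteerable (Theorems 2 and 3) | exactly $6$ | $c\,d^{-1/3}(\ln d)^{-1/3}$ |
| Bell local (Theorem 1) | at least $8$ | $c\,d^{-1/4}(\ln d)^{-1/2}$ |

Sec. II explains the obstacle and the idea that removes it. Sec. III fixes the notation. Sec. IV contains the theorems and their proofs, Sec. V gives examples, and Sec. VI lists what remains open.

## II. Motivation

Consider the scenario of Ref. [8]. The parties apply a global unitary of their choice, separate, and perform a Bell test. We also let them choose the inequality, with any number of settings and outcomes, and use general measurements. A witness can certify that a state is useful here. Certifying that it is useless requires a local model for every state on its unitary orbit.

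The models of Werner and Barrett [2, 3] rely on a symmetry of the state, which a global unitary destroys. Grothendieck's inequality gives local models without symmetry, but in its usual application [14] it covers only correlators of two-outcome measurements.

We instead bound all Bell operators at once, through the following dichotomy. Suppose a party could reproduce the relevant vectors well by measuring her system and preparing a new one. Then the outcome of that measurement is a good hidden variable, and the violation is small. Suppose neither party can. Then two Gram matrices are small, and Grothendieck's inequality again bounds the violation. Balancing the two bounds gives the exponent $8$.

## III. Notations and Definitions

States act on $\mathbb C^m\otimes\mathbb C^n$ with $m,n\ge2$, and $D=mn$. The Schatten norms $\|\cdot\|_p$ are unnormalized. The letters $C,c$ denote positive universal constants that may change from line to line, and $\Lambda(t)=\ln(e+t)$.

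A state is *Bell local* if it violates no Bell inequality with finitely many finite-outcome POVMs. It is *unsteerable* if every finite family of such POVMs of Alice admits a local hidden state model for Bob [4]. We write $\mathbf{AS}$, $\mathbf{AUS}$ and $\mathbf{AL}$ for the sets of states $\rho$ such that $U\rho U^\dagger$ is, for every unitary $U$, separable, unsteerable and Bell local respectively. Thus
$$\mathbf{AS}\subseteq\mathbf{AUS}\subseteq\mathbf{AL}.$$
Here $\mathbf{AL}$ is the intersection, over all Bell inequalities, of the sets studied in Ref. [8].

For any $s>0$ write $s\rho=I+X$. The *deviations* $\delta_1\ge\dots\ge\delta_D$ are the moduli of the eigenvalues of $X$. They are unchanged by global unitaries. For $s=2/(\lambda_{\max}+\lambda_{\min})$, the largest deviation equals the *spread*
$$\delta(\rho)=\frac{\lambda_{\max}-\lambda_{\min}}{\lambda_{\max}+\lambda_{\min}}.$$

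Local models survive coarse-graining, so we may assume that all effects have rank one. We label Alice's setting–outcome pairs by $i$, and write $i\in x$ if $i$ belongs to setting $x$. Bob's pairs are labelled by $j$. The effects are
$$A_i=m\tau_i|\psi_i\rangle\langle\psi_i|,\qquad B_j=n\tau'_j|\phi_j\rangle\langle\phi_j|,$$
with unit vectors $\psi_i,\phi_j$ and with $\tau_i,\tau'_j>0$. Primes denote Bob's versions of the following objects.

A *response* is a vector $r\ge0$ with $\sum_{i\in x}r_i=1$ for every $x$. In particular, $\tau$ is a response. For a real vector $u$ put
$$\bar u_x=\sum_{i\in x}\tau_iu_i,\qquad(\mathsf Cu)_i=\tau_i(u_i-\bar u_x)\quad(i\in x).$$
Call $f\ge0$ *light* if $\bar f_x\le1$ for all $x$. If $f$ is light and $|u_i|\le f_i$, then
$$\tau+\tfrac12\mathsf Cf\pm\tfrac12\mathsf Cu\quad\text{are responses.}\tag{1}$$
Indeed, $f_i\pm u_i\ge0$ and $\bar f_x\pm\bar u_x\le2$. Restoring normalization with white noise in this way follows Barrett [3].

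A random family of vectors $(u_i)$, taking finitely many values in a finite-dimensional Hilbert space, is *admissible* if $f_i=\|u_i\|$ is always light and $\mathbb Ef_i\le1$ for every $i$. In that case
$$\tau-\tfrac12\mathsf C(\mathbb Ef)\quad\text{is a response.}\tag{2}$$

We use Grothendieck's theorem in its factorization form [15].

**(GT)** *Let $N$ be a real matrix with $|\sum N_{ij}u_iv_j|\le a$ for all real $|u_i|,|v_j|\le1$. Then there are strictly positive probability vectors $\nu,\nu'$ such that the matrix $N_{ij}/\sqrt{\nu_i\nu'_j}$ has operator norm at most $2a$. In particular, $|\sum N_{ij}\langle u_i,v_j\rangle|\le2a$ for Hilbert space vectors of norm at most one.*

The usual statement has $K_G<1.79$ in place of $2$ and allows zero weights. Mixing in a little of the uniform distribution gives the version above.

## IV. Characterization of Absolutely Bell-Local States

### A. Main Result

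Using the normalization of probabilities, any Bell inequality can be written as a real matrix $M$ with
$$M(r,r'):=\sum_{i,j}M_{ij}r_ir'_j\ge0\quad\text{for all responses }r,r'.$$
A violation persists when a small positive constant is added, so we may normalize $M(\tau,\tau')=1$. Put $N=\mathsf C^{T}M\mathsf C'$.

**Lemma 1.** *For real $|u_i|,|v_j|\le1$ we have $|\sum N_{ij}u_iv_j|\le4$. If $(u_i)$ is admissible and $v_j$ are random vectors of norm at most one, possibly correlated with $(u_i)$, then*
$$\mathbb E\,\mathrm{Re}\sum_{i,j}N_{ij}\langle u_i,v_j\rangle\le16 .$$
*The same holds with the parties exchanged.*

*Proof.* Let $f$ be light, and take real $|u_i|\le f_i$ and $|v_j|\le1$. Pair the responses (1) with Bob's responses $\tau'\mp\frac12\mathsf C'v$, and add the two Bell inequalities. This gives
$$\sum N_{ij}u_iv_j\le4w(f),\qquad w(f):=M(\tau+\tfrac12\mathsf Cf,\tau').$$
For $f\equiv1$ we have $w(f)=1$, which proves the first claim.

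Now take $f_i=\|u_i\|$ and apply (GT) to the matrix $f_iN_{ij}$. The vector sum is at most $8w(f)$ in every realization. By (2),
$$\mathbb Ew(f)=2-M\big(\tau-\tfrac12\mathsf C(\mathbb Ef),\tau'\big)\le2.\qquad\blacksquare$$

The next lemma is the first half of the dichotomy. Its hidden variable consists of several independent outcomes of a pretty good measurement [16]. Combining independent samples to obtain a weak-type estimate is an idea familiar from Nikishin's theorem [17].

**Lemma 2.** *Let $G_i$ be operators on $\mathbb C^n$. Suppose that for every admissible family $(u_i)$ in a Hilbert space $\mathcal K$, and every random contraction $Y:\mathbb C^n\to\mathcal K\otimes\mathbb C^n$ (possibly correlated with it),*
$$\mathbb E\,\mathrm{Re}\sum_i\mathrm{Tr}\big[(\langle u_i|\otimes I)\,Y\,G_i\big]\le16.\tag{3}$$
*Let $X$ be Hermitian with $\|X\|_\infty\le1$. Define $E_i=\mathrm{Tr}_B[X(I\otimes G_i)]$, and write $E_i^\dagger\psi_i=\mu_i\chi_i$ with $\mu_i\ge0$ and $\|\chi_i\|=1$. Assume $\mu:=\sum_i\mu_i>0$. For a strictly positive probability vector $\nu$ put*
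$$\theta=\sum_k\nu_k|\psi_k\rangle\langle\psi_k|,\qquad\alpha_i=\sqrt{\nu_i}\,|\chi_i\rangle\langle\psi_i|\,\theta^{-1/4}.$$
*Then there is a set $\mathcal I$ with $\sum_{i\in\mathcal I}\mu_i\ge\mu/2$ such that the Gram matrix $\Gamma=(\mathrm{Tr}\,\alpha_i^\dagger\alpha_k)_{i,k\in\mathcal I}$ satisfies*
$$\|\Gamma\|_2\le C\Lambda(\mu)/\mu.$$

*Proof.* The vectors of any one setting span $\mathbb C^m$, so $\theta$ is invertible. The operators $\Pi_k=\nu_k\theta^{-1/2}|\psi_k\rangle\langle\psi_k|\theta^{-1/2}$ form a POVM. Put
$$P_i(k)=\langle\psi_i|\Pi_k|\psi_i\rangle,\qquad c_{ik}=|\langle\chi_i|\chi_k\rangle|,\qquad\gamma_i^2=\sum_kP_i(k)c_{ik}^2 .$$
Then $|\mathrm{Tr}\,\alpha_i^\dagger\alpha_k|^2=\nu_iP_i(k)c_{ik}^2$, and hence $\|\Gamma\|_2\le\max_{i\in\mathcal I}\gamma_i$. By Markov's inequality it suffices to prove
$$\sum_i\mu_i\gamma_i\le C\Lambda(\mu).\tag{4}$$

Let $c_i^*:(0,1]\to[0,1]$ be the non-increasing rearrangement of $k\mapsto c_{ik}$ under the distribution $P_i$. Fix an integer $L\ge2$. Selecting the largest values of $c_{ik}$, choose $h_{ik}\in[0,1]$ with
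$$\sum_kP_i(k)h_{ik}=\frac1L,\qquad\sum_kP_i(k)h_{ik}c_{ik}=\int_0^{1/L}c_i^* .$$

Draw $k_1,\dots,k_L$ independently from the distribution $\omega_k=\mathrm{Tr}\,\Pi_k/m$. For each $k$, the numbers
$$r(i|k)=\frac{\tau_iP_i(k)}{\omega_k}=\frac{\mathrm{Tr}(A_i\Pi_k)}{\mathrm{Tr}\,\Pi_k}$$
form a response. Given the setting $x$, Alice proceeds as follows. At step $l$ she proposes $i\in x$ with probability $r(i|k_l)$ and accepts it with probability $h_{ik_l}$. She stops at the first acceptance. The probability that she accepts $i$ at step $l$ is
$$w_{il}=r(i|k_l)\,h_{ik_l}\prod_{l'<l}\big(1-a_x(k_{l'})\big),\qquad a_x(k)=\sum_{i\in x}r(i|k)h_{ik}.$$
These events are disjoint, so $\sum_{i\in x}\sum_lw_{il}\le1$. Since $\mathbb E\,a_x(k_l)=1/L$, independence gives
$$\mathbb Ew_{il}=\frac{\tau_i}L\Big(1-\frac1L\Big)^{l-1},\qquad\mathbb E[w_{il}c_{ik_l}]=\tau_i\Big(1-\frac1L\Big)^{l-1}\int_0^{1/L}c_i^*.$$

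Choose phases $z_{ik}$ with $\bar z_{ik}\langle\chi_i|\chi_k\rangle=c_{ik}$. On $\mathcal K=\bigoplus_{l=1}^L\mathbb C^m$ define
$$u_i=\tau_i^{-1}\bigoplus_lw_{il}z_{ik_l}\psi_i,\qquad Y\xi=L^{-1/2}\bigoplus_lX(\chi_{k_l}\otimes\xi).$$
The family $(u_i)$ is admissible because $\|u_i\|\le\tau_i^{-1}\sum_lw_{il}$. The map $Y$ is a contraction because $\|X\|_\infty\le1$.

Since $\langle\psi_i|E_i|\chi_k\rangle=\mu_i\langle\chi_i|\chi_k\rangle$, the left side of (3) equals
$$L^{-1/2}\sum_i\mu_i\sum_{l=1}^L\Big(1-\frac1L\Big)^{l-1}\int_0^{1/L}c_i^*\;\ge\;\frac1{2\sqrt L}\sum_i\mu_i\,c_i^*(1/L).$$
We used $\sum_l(1-1/L)^{l-1}\ge L/2$ and the monotonicity of $c_i^*$. Therefore
$$\sum_i\mu_i\,c_i^*(1/L)\le32\sqrt L.\tag{5}$$

Finally, $\gamma_i$ is the $L^2(0,1)$ norm of $c_i^*$. Splitting the interval at $4^{-1},\dots,4^{-b}$ gives
$$\gamma_i\le2^{-b}+\sum_{l=1}^b2^{1-l}c_i^*(4^{-l}).$$
By (5) with $L=4^l$, we get $\sum_i\mu_i\gamma_i\le2^{-b}\mu+64b$. The choice $b=\lceil\log_2(e+\mu)\rceil$ proves (4). $\blacksquare$

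Applying this lemma once to each party gives the main theorem.

**Theorem 1.** *There is a universal $c>0$ such that, in all dimensions, $\rho\in\mathbf{AL}$ whenever its deviations satisfy, for some $s>0$,*
$$\sum_{k=1}^D\delta_k\,k^{-7/8}\Lambda(k)^{1/2}\le c.\tag{6}$$

*Proof.* Fix the measurements and a normalized Bell inequality, and let $W=\sum M_{ij}A_i\otimes B_j$. Then $\mathrm{Tr}\,W=D$. We show that $\mathrm{Tr}\,W(I+X)\ge0$ for every Hermitian $X$ obeying (6). This covers the whole unitary orbit.

*Step 1: removing the marginals.* Put
$$Q(X)=\sum_{i,j}N_{ij}\langle\psi_i\phi_j|X|\psi_i\phi_j\rangle,\qquad X_{\rm loc}=\frac{\mathrm{Tr}_BX}n\otimes I+I\otimes\frac{\mathrm{Tr}_AX}m-\frac{\mathrm{Tr}X}DI.$$
Averaging $|\psi_i\rangle\langle\psi_i|$ with weights $\tau_i$ over a setting gives $I/m$, and similarly for Bob. Hence $\mathrm{Tr}\,W(X-X_{\rm loc})=D\,Q(X)$. The operator $3\delta_1I+X_{\rm loc}$ is a sum of positive product operators, on which $W$ is nonnegative. Thus
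$$\mathrm{Tr}\,W(I+X)\ge D\big(1-3\delta_1-|Q(X)|\big).\tag{7}$$

Steps 2 and 3 will show that
$$\|X\|_\infty\le1,\quad\mathrm{rank}\,X\le R\quad\Longrightarrow\quad|Q(X)|\le CR^{1/8}\Lambda(R)^{1/2}.\tag{8}$$

*Step 2: the two applications of Lemma 2.* Let $X$ be as in (8), and assume $q:=|Q(X)|>0$. By Lemma 1 and (GT), we can write $N_{ij}=\sqrt{\nu_i\nu'_j}\,S_{ij}$ with $\|S\|_\infty\le8$.

Take $G_i=\sum_jN_{ij}|\phi_j\rangle\langle\phi_j|$. Condition (3) is Lemma 1 with $v_j=(I\otimes\langle\phi_j|)Y\phi_j$. Moreover,
$$\mu\ge\Big|\sum_i\langle\psi_i|E_i|\psi_i\rangle\Big|=q.$$
Lemma 2 with weights $\nu$ gives $\chi_i$, $\mathcal I$ and $\Gamma$ such that
$$\sum_{i\in\mathcal I}\sum_jN_{ij}\langle\psi_i\phi_j|X|\chi_i\phi_j\rangle=\sum_{i\in\mathcal I}\mu_i\ge q/2.$$

Now exchange the parties and take $G'_j=\sum_{i\in\mathcal I}N_{ij}|\chi_i\rangle\langle\psi_i|$. Condition (3) again follows from Lemma 1. This time $v_i$ is obtained by applying $\langle\psi_i|$ to Alice's factor of $Y\chi_i$ for $i\in\mathcal I$, and $v_i=0$ otherwise. The last display shows that $\mu'\ge q/2$.

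Lemma 2 with weights $\nu'$ gives $\chi'_j$, $\mathcal J$ and $\Gamma'$. For
$$Z=\sum_{i\in\mathcal I,\,j\in\mathcal J}N_{ij}\,|\chi_i\rangle\langle\psi_i|\otimes|\chi'_j\rangle\langle\phi_j|$$
we have $\mathrm{Tr}\,XZ=\sum_{j\in\mathcal J}\mu'_j\ge q/4$. Since $\Lambda(t)/t$ is decreasing, both $\|\Gamma\|_2$ and $\|\Gamma'\|_2$ are at most $C\Lambda(q)/q$.

*Step 3: the Hilbert–Schmidt bound.* The operator $\Theta=\theta\otimes\theta'$ is a state. Hölder's inequality gives
$$|\mathrm{Tr}\,XZ|\le\|\Theta^{1/4}X\|_2\,\|Z\Theta^{-1/4}\|_2\le\|X\|_4\,\|Z\Theta^{-1/4}\|_2.\tag{9}$$
Restrict $S$ to $\mathcal I\times\mathcal J$. Then $Z\Theta^{-1/4}=\sum S_{ij}\,\alpha_i\otimes\alpha'_j$, so
$$\|Z\Theta^{-1/4}\|_2^2=\sum_{i,k}\Gamma_{ik}(S\Gamma'S^T)_{ik}\le64\,\|\Gamma\|_2\|\Gamma'\|_2 .$$
Together with $\|X\|_4\le R^{1/4}$, this yields
$$q^4\le CR^{1/2}\Lambda(q)^2.$$
If $q\le1$, then (8) is trivial. Otherwise $\Lambda(q)\le2q$, so $q\le CR^{1/4}$ and $\Lambda(q)\le C\Lambda(R)$. Substituting this back proves (8).

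*Step 4: general spectra.* Write $X=\sum_{b\ge0}X_b$, where $X_b$ keeps the eigenvalues numbered $2^b\le k<2^{b+1}$ in order of decreasing modulus. It has norm $\delta_{2^b}$ and rank at most $2^b$. By (8) and linearity,
$$|Q(X)|\le C\sum_b\delta_{2^b}2^{b/8}\Lambda(2^b)^{1/2}\le C\sum_k\delta_k\,k^{-7/8}\Lambda(k)^{1/2}.$$
The second inequality compares the $b$-th term with the indices $2^{b-1}<k\le2^b$. The sum in (6) also dominates $\delta_1$. Hence the right side of (7) is nonnegative once $c$ is small enough. $\blacksquare$

**Corollary 1.** *Each of the following conditions implies $\rho\in\mathbf{AL}$.*

*(i) $\|s\rho-I\|_p\le c_p$ for some $s>0$ and some $1\le p<8$, where $c_p>0$ depends only on $p$.*

*(ii) $\delta(\rho)\le c\,D^{-1/8}(\ln D)^{-1/2}$.*

*Proof.* For (i), use $\delta_k\le k^{-1/p}\|X\|_p$. The series $\sum_kk^{-7/8-1/p}\Lambda(k)^{1/2}$ converges for $p<8$. For (ii), use $\sum_{k\le D}k^{-7/8}\le8D^{1/8}$. $\blacksquare$

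The proof of Theorem 1 never uses positivity of $I+X$. By duality, every bipartite Bell witness $W$ therefore satisfies
$$\|W\|_{p/(p-1)}\le c_p^{-1}\,\mathrm{Tr}\,W\qquad(1<p<8).$$
The same bound holds for the rotated witnesses $U^\dagger WU$ of Ref. [8].

### B. Observation regarding the characterization for steering

For steering, Lemma 2 can be applied only to Alice. The resulting exponent is smaller, and it turns out to be optimal.

**Theorem 2.** *There is a universal $c>0$ such that $\rho\in\mathbf{AUS}$ whenever, for some $s>0$,*
$$\sum_{k=1}^D\delta_k\,k^{-5/6}\Lambda(k)^{1/3}\le c.$$
*In particular, it suffices that $\|s\rho-I\|_p\le c'_p$ for some $1\le p<6$, where $c'_p>0$ depends only on $p$. It also suffices that $\delta(\rho)\le c\,D^{-1/6}(\ln D)^{-1/3}$.*

*Proof.* A steering inequality is a family of Hermitian operators $F_i$ on $\mathbb C^n$ with $F(r):=\sum r_iF_i\ge0$ for every response $r$. A state violates it if $W=\sum A_i\otimes F_i$ has negative expectation. After a small perturbation and a rescaling, $\theta':=F(\tau)$ is positive definite with trace one.

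Put $G_i=\tau_i(F_i-\sum_{k\in x}\tau_kF_k)$ for $i\in x$, so that $\sum u_iG_i=F(\mathsf Cu)$. With $Q(X)=\sum_i\mathrm{Tr}[X(|\psi_i\rangle\langle\psi_i|\otimes G_i)]$ we have
$$\frac1m\mathrm{Tr}\,W(I+X)=1+\mathrm{Tr}\Big[X\Big(\frac Im\otimes\theta'\Big)\Big]+Q(X)\ge1-\delta_1-|Q(X)|.\tag{10}$$

For light $f$ let $\theta_f=F(\tau+\frac12\mathsf Cf)\ge0$. This equals $\theta'$ when $f\equiv1$. By (1), $\pm\sum u_iG_i\le2\theta_f$ for real $|u_i|\le f_i$. Equivalently,
$$\sum_iu_iG_i=2\,\theta_f^{1/2}\,T\,\theta_f^{1/2}\quad\text{with }\|T\|_\infty\le1.\tag{11}$$
We draw three consequences, using standard Gaussian rounding arguments (compare [15, 18]). Below, $g$ is a complex Gaussian vector with $\mathbb E|g\rangle\langle g|=I$.

*(a) Condition (3) holds.* Fix a realization of $(u_i)$ and $Y$, and let $f_i=\|u_i\|$. For $g\in\mathcal K$ put
$$Y_g=(\langle g|\otimes I)Y,\qquad\varepsilon_i=\mathrm{sgn}\,\mathrm{Re}\langle u_i,g\rangle.$$
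Then $\mathbb E_gY_g^\dagger Y_g\le I$ and $u_i=\sqrt\pi\,\mathbb E_g[f_i\varepsilon_ig]$. By (11) and Cauchy–Schwarz, the sum in (3) has modulus at most
$$\sqrt\pi\,\mathbb E_g\Big|\mathrm{Tr}\,Y_g\sum_if_i\varepsilon_iG_i\Big|\le2\sqrt\pi\,\mathbb E_g\|Y_g\theta_f^{1/2}\|_2\,\|\theta_f^{1/2}\|_2\le2\sqrt\pi\,\mathrm{Tr}\,\theta_f.$$
By (2), $\mathbb E\,\mathrm{Tr}\,\theta_f\le2$. Since $4\sqrt\pi<16$, (3) follows.

*(b) $\sum_i\|G_i\|_2\le12$.* For $g\in\mathbb C^n$, take $u_i=\mathrm{sgn}\langle g|G_i|g\rangle$ and $f\equiv1$ in (11). This gives $\sum_i\mathbb E|\langle g|G_i|g\rangle|\le2$.

For Hermitian $G$, the variable $\xi=\langle g|G|g\rangle-\mathrm{Tr}\,G$ is a linear combination of independent centred exponential variables. Its moments are
$$\mathbb E\xi^2=\|G\|_2^2,\qquad\mathbb E\xi^4=3\|G\|_2^4+6\|G\|_4^4\le9\|G\|_2^4.$$
Hölder's inequality gives $\mathbb E|\xi|\ge\|G\|_2/3$. Therefore $\mathbb E|\langle g|G|g\rangle|\ge\frac12\mathbb E|\xi|\ge\|G\|_2/6$.

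*(c) Bob's Gram matrix is bounded.* By (11), $\|\sum u_iG_i\theta'^{-1/2}\|_2\le2$ for real $|u_i|\le1$. Apply (GT) to the real part of the Gram matrix of the operators $G_i\theta'^{-1/2}$. It gives probability vectors $\nu^{(1)},\nu^{(2)}$ such that, for all real $u$,
$$\Big\|\sum_iu_iG_i\theta'^{-1/2}\Big\|_2^2\le4\sum_i\big(\nu_i^{(1)}+\nu_i^{(2)}\big)u_i^2.$$
By (b), there is a probability vector $\nu$ with $3\nu_i\ge\nu_i^{(1)}+\nu_i^{(2)}+\|G_i\|_2/12$. Define two complex-linear maps into Hilbert–Schmidt space by
$$\mathsf Ae_i=\nu_i^{-1/2}G_i,\qquad\mathsf Be_i=\nu_i^{-1/2}G_i\theta'^{-1/2}.$$
Then $\|\mathsf A\|_2^2\le36\sum_i\|G_i\|_2\le432$. Treating real and imaginary parts separately gives $\|\mathsf B\|_\infty^2\le24$. The Gram matrix of the operators $\alpha'_i=\nu_i^{-1/2}G_i\theta'^{-1/4}$ is $\Gamma'=\mathsf A^\dagger\mathsf B$, so $\|\Gamma'\|_2\le C$.

Now let $\|X\|_\infty\le1$, $\mathrm{rank}\,X\le R$ and $q=|Q(X)|>0$. Apply Lemma 2 with the weights $\nu$ from (c), noting that $\mu\ge q$. The operator $Z=\sum_{i\in\mathcal I}|\chi_i\rangle\langle\psi_i|\otimes G_i$ has $\mathrm{Tr}\,XZ\ge q/2$. With $\Theta=\theta\otimes\theta'$,
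$$\|Z\Theta^{-1/4}\|_2^2=\sum_{i,k\in\mathcal I}\Gamma_{ik}\Gamma'_{ik}\le C\Lambda(q)/q.$$
By (9), $q^3\le CR^{1/2}\Lambda(q)$. As before, this gives $q\le CR^{1/6}\Lambda(R)^{1/3}$.

Step 4 of Theorem 1, with these exponents and with (10) in place of (7), proves the criterion. The two special cases follow as in Corollary 1. $\blacksquare$

Part (b) alone gives $|Q(X)|\le12\sqrt n\,\delta_1$. So $\delta(\rho)\le1/(13\sqrt n)$ also implies $\rho\in\mathbf{AUS}$, however large $m$ is. This has the same order as the undistillability criterion of Ref. [7], and it is the better bound when $m\gg n^2$.

For the converse we use a random functional, in the spirit of the large-violation constructions of Refs. [19, 20].

**Theorem 3.** *For all sufficiently large $m$, and $n=m^2$, there is a steerable state $(I+X)/D$ with*
$$\|X\|_\infty\le CD^{-1/6}\ln D.$$
*Consequently, no $p>6$ admits a dimension-independent unsteerable Schatten $p$-ball. Moreover, $\mathbf{AL}$ contains steerable states.*

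*Proof.* Consider the real space of Hermitian operators $H$ with $\mathrm{Tr}_AH=0$, equipped with the Hilbert–Schmidt inner product. It has dimension $(m^2-1)n^2$. Let $H$ be a standard Gaussian vector in this space. We claim that, with positive probability,
$$\|H\|_2^2\ge\tfrac12(m^2-1)n^2,\qquad\|H\|_\infty\le C\sqrt{mn},\qquad\big\|\mathrm{Tr}_A[H(\Delta\otimes I)]\big\|_\infty\le Cm\|\Delta\|_2\tag{12}$$
for all Hermitian $\Delta$ on $\mathbb C^m$.

By Chebyshev's inequality, the first bound fails with probability at most $1/6$. For the other two, recall that the unit sphere of $\mathbb R^k$ has a $\frac14$-net of at most $9^k$ points. Up to constant factors, the two suprema are therefore maxima over nets of the variables $|\langle v|H|v\rangle|$ and $|\mathrm{Tr}\,H(\Delta\otimes|\phi\rangle\langle\phi|)|$. These are moduli of centred Gaussians of variance at most one, and there are at most $9^{2mn}$ and $9^{m^2+2n}$ of them. The expected maxima are at most $C\sqrt{mn}$ and $Cm$. Markov's inequality now proves the claim, and we fix such an $H$.

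Write $H_\psi=(\langle\psi|\otimes I)H(|\psi\rangle\otimes I)$. Let $x=\{\psi_a\}$ be a Haar-random orthonormal basis of $\mathbb C^m$. The second-moment formula for Haar-random vectors gives
$$\mathbb E_x\sum_a\|H_{\psi_a}\|_2^2=\frac{\|H\|_2^2}{m+1}\ge\frac{mn^2}4.\tag{13}$$

Next, let $\Delta_0$ be Hermitian and traceless, with $\|\Delta_0\|_2=1$ and eigenvalues $b_k$. Write a Gaussian vector as $g=\|g\|\psi$, where $\psi$ is independent of $\|g\|$ and $\mathbb E\|g\|^2=m$. Jensen's inequality gives
$$\mathbb E\,e^{\frac m2\langle\psi|\Delta_0|\psi\rangle}\le\mathbb E\,e^{\frac12\langle g|\Delta_0|g\rangle}=\prod_k(1-b_k/2)^{-1}\le e^{1/4}.$$
Hence
$$\mathbb E_x\max_a\langle\psi_a|\Delta_0|\psi_a\rangle\le\frac2m\Big(\ln m+\frac14\Big).\tag{14}$$
The integrands in (13) and (14) are Lipschitz in $x$, uniformly in $\Delta_0$. We may thus replace the Haar measure by a finitely supported one, losing at most a factor $2$ in each bound.

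Let Alice measure these finitely many bases on $\rho=(I+\eta H)/D$. Bob's conditional states are $\sigma_{a|x}=(I+\eta H_{\psi_a})/D$. Since $\sum_aH_{\psi_a}=0$, (13) gives
$$\mathcal S:=\mathbb E_x\sum_a\mathrm{Tr}(H_{\psi_a}\sigma_{a|x})\ge\eta n/8.$$

In a local hidden state model, each value of the hidden variable fixes a response $r(a|x)$ and a state of Bob. Put
$$\Delta=\mathbb E_x\sum_ar(a|x)|\psi_a\rangle\langle\psi_a|-I/m.$$
This operator is traceless. Applying (14) to $\Delta_0=\Delta/\|\Delta\|_2$ gives $\|\Delta\|_2\le C\ln m/m$. Also,
$$\mathbb E_x\sum_ar(a|x)H_{\psi_a}=\mathrm{Tr}_A[H(\Delta\otimes I)].$$
By (12), every such model has $\mathcal S\le C\ln m$.

So $\eta=C\ln m/m^2$, with $C$ large enough, rules out all models. For $X=\eta H$ we get $\|X\|_\infty\le Cm^{-1/2}\ln m$, and $\rho$ is a state for large $m$. Since $D=m^3$, this is the stated bound.

For $p>6$ we have $\|X\|_p\le CD^{1/p-1/6}\ln D\to0$. For large $m$, Corollary 1(ii) places $\rho$ in $\mathbf{AL}$. $\blacksquare$

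## V. A few examples

### A. Absolutely Separable States

These states lie in $\mathbf{AUS}$ and $\mathbf{AL}$ by definition. On $\mathbb C^d\otimes\mathbb C^d$, they include every state of spread at most $1/d$, and no larger spread has this property [6]. Corollary 1 guarantees absolute locality for spreads larger by a factor of order $d^{3/4}(\ln d)^{-1/2}$.

### B. Werner States

Let $V$ be the swap on $\mathbb C^d\otimes\mathbb C^d$. The state proportional to $I-\delta V$ has spread $\delta$ and is entangled for $\delta>1/d$ [2]. Its locality is known over a wide range of $\delta$ [2, 3], but those models say nothing about its unitary orbit. For large $d$ and
$$1/d<\delta\le c\,d^{-1/4}(\ln d)^{-1/2},$$
the state is entangled and its whole orbit is Bell local for all POVMs.

### C. A product state which is in AL but not in AS

Take $t$ qubits, one with polarization $\epsilon$ and the rest maximally mixed, as in the one-clean-qubit model [21, 22]. The spread is $\epsilon$. By Corollary 1, if
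$$\epsilon\le c\,2^{-t/8}t^{-1/2},$$
then no unitary circuit on these qubits yields a Bell violation across any bipartition.

Entanglement appears much earlier. Let $t$ be even, put $d=2^{t/2}$, and let $P=\sum_{k\le d/2}|kk\rangle\langle kk|$. The operator $V-2P$ is a traceless Hermitian unitary, so the orbit contains the state proportional to $I-\epsilon(V-2P)$. The entanglement witness $V$ has trace $d-\epsilon(d^2-d)$ against this operator, which is negative for $\epsilon>1/(d-1)$. Thus, for polarizations between about $2^{-t/2}$ and $2^{-t/8}$, a circuit can create entanglement but no circuit can create bipartite nonlocality.

## VI. Discussion

We have given spectral conditions under which no global unitary, no measurements and no Bell inequality turn a bipartite state into a nonlocal resource. They extend the Gurvits–Barnum ball from Schatten exponent $2$ to every exponent below $8$. For steering the critical exponent is exactly $6$, and the three absolute classes are distinct.

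The conditions are sufficient and not necessary. They concern one copy of the state and one round of measurements. We have not optimized the constants, so the gain is asymptotic and does not improve the exact two-qubit CHSH criterion [9, 10]. For spectra with a single large eigenvalue, Refs. [12, 13] give a logarithmic factor that (6) does not recover.

Three questions remain. First, we have not shown that $8$ is optimal. We do not know whether every finite exponent works, or even whether some fixed eigenvalue ratio above one forces absolute locality in all dimensions. Second, the endpoint $p=6$ for steering is open. So is the optimal spread for equal local dimensions, since Theorem 3 uses $n=m^2$. Third, our proof of Theorem 1 obtains its local models by duality, and an explicit construction would be of interest.
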